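# Submonolayer Epitaxy With Multiple-Bond Scission

Claude

*Autonomous unpublished manuscript*

## Abstract

Island nucleation is analyzed for the pair-bond solid-on-solid model of epitaxial growth, with every bond-breaking process retained and existing islands represented as equilibrium reservoirs. No critical nucleus is assumed and no rate equations are used. We prove that, at low temperature, the island density at which nucleation ceases obeys the standard scaling law up to logarithms, with critical sizes $i=1,3,7,13,\dots$ selected by a single variable that generalizes the dimer dissociation ratio $\lambda$. The first two crossovers are calculated with exact prefactors. The second is driven by two-bond scission and is indexed by $\lambda^2\exp(-E_N/k_BT)$ alone. At fixed low temperature and large $D/F$, the density is of order $(F/D)\ln(D/F)$.

---

Counting two-dimensional islands after submonolayer deposition is a standard way to measure diffusion barriers and bond energies [1]. The interpretation rests on the rate equation formula [2,3]

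$$N\sim\Theta^{1/(i+2)}\left(\frac FD\right)^{\chi}\exp\left[\frac{E(i)}{(i+2)k_BT}\right],\qquad \chi=\frac{i}{i+2}. \tag{1}$$

Here $N$ is the island density, $\Theta$ the coverage, $F$ the flux and $D$ the adatom hopping rate. Islands of more than $i$ atoms are assumed stable, and $E(i)$ is the binding energy of the critical nucleus. Ratsch, Šmilauer, Zangwill and Vvedensky [4] tested (1) on a model in which each lateral bond adds $E_N$ to the hopping barrier, so that no island is stable. While doubly bonded atoms stay in place, their simulated values of $\chi$ collapse onto a function of $\lambda=N_1^{-1}\exp(-E_N/k_BT)$, where $N_1$ is the adatom density. This variable had been proposed by Bartelt, Perkins and Evans [5]. The collapse fails once two-bond scission sets in, and Ref. [4] left open what should replace it.

Related work is of three kinds. (i) *Rate equations*, including self-consistent versions, describe the passage from $i=1$ to $i=3$ [5,6]. Reference [5] also discusses where the $i=3$ regime ends, and Ref. [7] concluded that there is no well-defined regime with $i>3$. (ii) *Simulations* of the unrestricted model find these two regimes, followed by a fully reversible one [8]. (iii) *Rigorous metastability theory* gives the critical droplet, the nucleation time and its prefactor for the low-temperature lattice gas [9–11]. The droplet geometry and the logarithmic capture factor that appear below are familiar from that work, but its theorems concern reversible dynamics without deposition.

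We treat the driven lattice model directly, with one idealization. Islands that already exist are frozen reservoirs, as steps are in the theory of Burton, Cabrera and Frank [12]. Following the usual argument for (1) [13], we place one such island in an $L\times L$ cell and ask at what density $N=L^{-2}$ a further island forms within the deposition time $\Theta/F$. We call this the saturation density $N_{\rm sat}$.

The cell is a periodic square lattice, and a nonempty set $S$ of sites represents the existing islands. The heights $h_x$ are integers, with $h=0$ on $S$. Put $K=E_N/k_BT$. The top atom of any column $x\notin S$ hops to each neighbor at rate $(D/4)e^{-Kn_x}$, where $n_x$ counts the neighbors $y$ with $h_y\ge h_x$. Atoms land on each site outside $S$ at rate $F$. An atom that hops onto $S$ is removed, and each site of $S$ emits atoms to each neighbor outside $S$ at the equilibrium rate $(D/4)z_e$, with $z_e=e^{-2K}$.

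Let $u_x$ be the mean number of steps a random walk needs to reach $S$ from $x$. The fugacity $z_x=z_e+(F/D)u_x$ solves

$$\frac D4\sum_{y\sim x}(z_y-z_x)+F=0\qquad(x\notin S). \tag{2}$$

We show below that the weights

$$\nu(h)=e^{-KH(h)}\prod_x(z_x/z_e)^{h_x},\qquad H(h)=\frac12\sum_{\langle xy\rangle}|h_x-h_y|, \tag{3}$$

are exactly invariant under the dynamics. Let $u$ and $z$ be the maxima of $u_x$ and $z_x$. The fugacity plays the role of $N_1$, so we define

$$\lambda=\frac{e^{-K}}z,\qquad \delta=\ln\frac z{z_e}=K-\ln\lambda,\qquad \ell=\left\lceil\frac K\delta\right\rceil,\qquad i=\ell^2-\ell+1. \tag{4}$$

A cluster of $s$ atoms has at most $b(s)=2s-\lceil2\sqrt s\,\rceil$ bonds [14], so it costs at least $\phi(s)=K\lceil2\sqrt s\,\rceil-\delta s$. This function rises only at $s=\lfloor q^2/4\rfloor+1$ with $q$ an integer, and its successive values there differ by $K-\delta\lfloor q/2\rfloor$. Its maximum is therefore $\Gamma=\phi(i)=2\ell K-i\delta$. Walton's estimate [2] of the nucleation rate per site is then

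$$J=D\min_s z^{s+1}e^{Kb(s)}=Dz^{i+1}e^{Kb(i)}=Dze^{-\Gamma},\qquad b(i)=2(\ell-1)^2. \tag{5}$$

From now on, an *island* is a nearest-neighbor connected component of $\{h\ge1\}$, and its *size* is the number of sites it covers or encloses. Let $\Omega$ be the set of surfaces with no island larger than $i$. Let $\tau$ be the first time the surface leaves $\Omega$, and $\mathcal T\ge\tau$ the total time it ever spends there. The symbols $c$ and $C$ denote positive constants whose values may change.

**Theorem 1.** *There are absolute constants $C$ and $K_0$ with the following property. Suppose that $K\ge K_0$, $z<1$, each connected piece of $S$ has more than $i$ sites, and $u\ge P:=C\ell^4(1+\delta)\ln L$. If the initial surface is drawn from $\nu$ conditioned on $\Omega$, then*

$$\mathrm{Prob}(\tau\le t)\le C^\ell L^2Jt,\qquad \langle\mathcal T\rangle\le\frac{P^2}{uJ}+\frac P{Dz}. \tag{6}$$

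The theorem is uniform in the supersaturation and in the shape of $S$. To apply it, let $S$ be a square covering a fixed fraction $\Theta\le1/4$ of the cell. Then $u_x/L^2$ converges uniformly to $U(x/L)$, where $\nabla^2U=-4$ outside the square and $U=0$ on it. Put $\alpha=\max U$ and $Y=\Theta J/(FN)$. By (6) and $Dz\ge Fu$, a new island appears during deposition with probability at most $C^\ell Y$, whereas

$$F\langle\mathcal T\rangle/\Theta\le CP^2/Y+CP/L^2.$$

Saturation thus occurs near $Y=1$.

First let $K\to\infty$ with $\rho=K^{-1}\ln(D/F)>0$ fixed. Near saturation $z\simeq\alpha F/(DN)\gg z_e$, $\ell$ is bounded and $P=O(K^2)$. By (5), $Y$ is comparable to $\min_i(N^{(i)}/N)^{i+2}$, where $N^{(i)}$ is the right side of (1) with $E(i)=b(i)E_N$. Hence

$$N_{\rm sat}=K^{O(1)}\min_{i=1,3,7,13,\dots}\Theta^{1/(i+2)}\left(\frac FD\right)^{i/(i+2)}e^{Kb(i)/(i+2)}. \tag{7}$$

Precisely, if $N$ is $K^a$ times this minimum, with $a$ a large enough constant, the probability of nucleation tends to zero. If $N$ is $K^{-a}$ times the minimum, the cell contains a new island for all but a vanishing fraction of the deposition time.

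The exponent therefore climbs the staircase $\chi=\frac13,\frac35,\frac79,\frac{13}{15},\dots$. Equating successive terms in (7) places the steps at

$$\rho=\frac{\ell+5}2-\frac3{2\ell}=\frac32,\ \frac{11}4,\ \frac72,\ \dots$$

By (4), the whole staircase is a function of the single variable $K/\delta=(1-k_BT\ln\lambda/E_N)^{-1}$. Its $\ell$th step lies at $\lambda_\ell\approx1$, where $\lambda_\ell=\lambda^\ell e^{-(\ell-1)K}$.

Next keep $K\ge K_0$ fixed and let $D/F\to\infty$. Write $N=\kappa\,\alpha e^{2K}K^{-2}(F/D)\ln(D/F)$ with $\kappa$ constant. Then $\delta\simeq K^2/[\kappa\ln(D/F)]$ and $\Gamma=K^2/\delta+O(K)$. It follows that $Y=(D/F)^{2-\kappa+o(1)}$ and $C^\ell=(D/F)^{O(\kappa/K)}$, so

$$N_{\rm sat}=\left[2+O(1/K)\right]\frac{\alpha e^{2K}}{K^2}\,\frac FD\ln\frac DF. \tag{8}$$

This law, with $\chi\to1$, replaces (1) at arbitrarily large $D/F$.

The first two steps of the staircase can be resolved completely, starting from a bare terrace. Keep the same square $S$, and let $K\to\infty$ in one of the following ways.

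| Case | Held fixed | $K^{-1}\ln L^2\to$ | Sizes $s$ | Multiplicities $m_s$ | $\Lambda$ |
|---|---|---|---|---|---|
| I | $\lambda$ | $1/2$ | 1, 2, 3 | 1, 2, 6 | $K/2$ |
| II | $\lambda_2=\lambda^2e^{-K}$ | $5/4$ | 3, 5, 7 | 6, 8, 20 | $K$ |

The cell sizes are those that (7) selects at these steps.

**Theorem 2.** *Start from $h=0$. The total time for which the terrace is bare is exponentially distributed with rate*

$$\omega=[1+o(1)]\sum_x\left[\sum_s\frac1{\gamma_s(x)}\right]^{-1},\qquad \gamma_s(x)=\frac{\pi D}\Lambda\,m_s\,z_x^{s+1}e^{Kb(s)}. \tag{9}$$

With $\eta=U/\alpha$, and integrals taken over the unit cell, the rates in the two cases are

$$\frac{\omega_{\rm I}}{L^2}\simeq\frac{2\pi Dz^2}K\int\frac{\eta^2\,d^2\xi}{1+\frac\lambda{2\eta}+\frac{\lambda^2}{6\eta^2}},\qquad \frac{\omega_{\rm II}}{L^2}\simeq\frac{\pi Dz^4e^{2K}}K\int\frac{\eta^4\,d^2\xi}{\frac16+\frac{\lambda_2}{8\eta^2}+\frac{\lambda_2^2}{20\eta^4}}. \tag{10}$$

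Call either right side $\mathcal J(z)$. The saturation condition $\omega\Theta/F=1$, together with $z\simeq\alpha L^2F/D$, gives the parametric curve

$$N_{\rm sat}\simeq\left(\frac{\alpha\Theta\mathcal J}{Dz}\right)^{1/2},\qquad F\simeq\left(\frac{\Theta Dz\mathcal J}\alpha\right)^{1/2}.$$

Its logarithmic slope is

$$\chi=\frac{i_{\rm eff}}{i_{\rm eff}+2},\qquad i_{\rm eff}=\frac{d\ln\mathcal J}{d\ln z}-1. \tag{11}$$

At fixed coverage, $i_{\rm eff}$ depends only on $\lambda$ in case I and runs from 1 to 3. In case II it depends only on $\lambda_2$ and runs from 3 to 7. It is the mean of $s$ with weights $1/\gamma_s$, averaged over the places where nucleation occurs. This gives an exact form to the suggestion in Ref. [4] that a non-integer critical size is an average over islands.

Both proofs rest on one property of the hopping rule. Let $e_x$ add an atom at $x$, with $e_x=0$ for $x\in S$. Removing the top atom at $x$ changes $H$ by $n_x-2$. Hence

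$$\nu(h+e_x)\,e^{-Kn_x(h+e_x)}=\nu(h)z_x\qquad(x\notin S). \tag{12}$$

Every transition is a move among the surfaces $h+e_x$ for a unique *base* $h$, the surface with the moving atom lifted off. By (12), the flux of $\nu$ from $h+e_x$ to $h+e_y$ is $(D/4)\nu(h)z_x$, whatever the local environment. The deposition flux is $F\nu(h)$ per site. Among the moves with base $h$, Eq. (2) makes the inflow and outflow at $h+e_x$ both equal to $Dz_x\nu(h)$ for $x\notin S$. They must then balance at $h$ as well.

So $\nu$ is invariant, and a distribution initially bounded by a multiple of $\nu$ remains so. This is the partial balance property of queueing networks [15]. Gibbs steady states with a harmonic chemical potential also occur in boundary-driven Ginzburg–Landau models [16].

Let $\mathcal L$ be the generator, which is bounded on $L^2(\nu)$. Its Dirichlet form is

$$\mathcal E(f)=-\langle f,\mathcal Lf\rangle_\nu=\sum_h\nu(h)\,\mathcal E_h(f).$$

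Here $\mathcal E_h(f)$ is the power dissipated by the potential $x\mapsto f(h+e_x)$ in a resistor network that is *the same for every base*. Its bonds have conductances $(D/8)(z_x+z_y)$, the set $S$ is the ground, and each site is also linked to ground with conductance $F/2$.

We need the resistance from a site $y\notin S$ to ground. Let $G$ be the potential of a unit current from $y$ to $S$ when all bonds have unit conductance, so that $G_y\le C\ln L$ [17]. Since $z_x$ is superharmonic off $S$, we have $z_x\ge\zeta_x:=z_e+(z_y-z_e)G_x/G_y$. Send the same current through our network. The inequality $2(a-b)/(a+b)\le\ln(a/b)$ for $a\ge b$ bounds its dissipation by

$$\frac{4G_y}{D(z_y-z_e)}\sum_{\rm bonds}\nabla G\,\nabla\ln\zeta=\frac{4G_y\ln(z_y/z_e)}{D(z_y-z_e)}.$$

Therefore

$$[f(h+e_y)-f(h)]^2\le R_y\,\mathcal E_h(f),\qquad R_y=\frac{C(1+\delta)\ln L}{Dz_y}. \tag{13}$$

Resistances control residence times even without detailed balance [18]. If $\nu(B)<\infty$ and $g_\epsilon=(\epsilon-\mathcal L)^{-1}1_B$, then $\langle1_B,g_\epsilon\rangle_\nu=\epsilon\|g_\epsilon\|^2+\mathcal E(g_\epsilon)$. Suppose that

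$$\langle1_B,f\rangle_\nu^2\le\mathcal R\,\nu(B)\,\mathcal E(f) \tag{14}$$

for all finitely supported $f$, and hence on $L^2(\nu)$. Take $f=g_\epsilon$ and let $\epsilon\to0$. This shows that the mean total time in $B$, starting from $\nu$ conditioned on $B$, is at most $\mathcal R$.

*Proof of the first bound in Theorem 1.* Lowering any heights preserves $\Omega$. Also $\nu(\Omega)<\infty$. Indeed, each component of a level set $\{h\ge k\}$, $k\ge1$, has $s\le i$ sites and contributes a factor at most $e^{-\phi(s)}$. This is less than one because $\phi(1)=-\ln z$, and $\delta\sqrt i<2K$ when $\ell\ge2$. Each nonempty set $\{h\le-k\}$ contributes at most $e^{-2K}$. The weights thus decay exponentially in $\max|h|$, while the number of surfaces grows polynomially.

Since $u\le CL^2\ln L$, the hypothesis $u\ge P$ makes $L$ much larger than $i$. We may therefore use planar geometry below.

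Fill the holes of an island in $\Omega$, and let the result have area $a\le i$ and perimeter $2q$. It contains no site of $S$, since it would then contain a whole piece of $S$. Lowering it by one unit reduces $H$ by $q$, is injective, and preserves $\Omega$. Specified disjoint filled islands are therefore present with conditional probability at most

$$\prod_j\exp(\delta a_j-Kq_j). \tag{15}$$

An exit from $\Omega$ adds an atom at some $x$ to a base $h\in\Omega$, and the flux of such moves is $Dz_x\nu(h)$. The mean number of exits per unit time is thus at most $Dz\sum_x\mathrm{Prob}(h+e_x\notin\Omega)$, with $h$ drawn from the initial distribution. It suffices to bound each probability by $C^\ell e^{-\Gamma}$.

The atom must join between one and four islands. It lies outside all their fillings, since otherwise the merged island would lie inside one of them. The fillings are then disjoint.

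We claim that $Q=\sum_jq_j\ge2\ell$. The union of $x$ and the fillings has half-perimeter $Q+2-m$, where $m\ge1$ is the number of bonds that $x$ forms. After its holes are filled, its area exceeds $i>(\ell-\frac12)^2$, so its half-perimeter is at least $2\ell$. This proves the claim if $m\ge2$. It also proves it if the union has a hole, because filling then reduces the half-perimeter by at least 2. In the remaining case there is one island, with $a_1=i$, and $q_1\ge\lceil2\sqrt i\,\rceil=2\ell$.

For $\ell=1$, (15) is at most $z=e^{-\Gamma}$, as required. For $\ell\ge2$, use $a_j\le\min(i,\lfloor q_j^2/4\rfloor)$. This shows that $\ell q_j/2-a_j\ge\ell-1$ unless $q_j=2\ell-1$. In that exceptional case the difference is at least $\ell/2$, and a second island is present because $Q\ge2\ell$. Either way $\sum_ja_j\le\ell Q/2-(\ell-1)$, so (15) is at most

$$\exp\left[-\Gamma-(K-\delta\ell/2)(Q-2\ell)\right].$$

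For $\ell=2$ we have $\delta<K$, and the number of arrangements is bounded. For $\ell\ge3$ we have $\delta\ell/2\le3K/4$. Counting boundary polygons that pass $x$ gives at most $C\,18^Q$ arrangements for each $Q$. The sum over $Q\ge2\ell$ is at most $C^\ell e^{-\Gamma}$ once $K\ge16$. ∎

*Proof of the second bound in Theorem 1.* We first find many places where the fugacity is nearly maximal. The function $v=u-u_x$ is nonnegative, vanishes at some site $x_0$, and satisfies $\frac14\sum_{y\sim x}(v_y-v_x)\le1$ everywhere. For a unit-rate random walk from $x_0$, the mean of $v$ at time $r^2$ is thus at most $r^2$. Each site within distance $2r$ is occupied at that time with probability at least $c/r^2$ [17]. So the sum of $v$ over these sites is at most $Cr^4$.

Choose $r^2=cu/[\ell^2(1+\delta)\ln L]$, which gives $3\ell\le r\le L/4$. Consider the $3\ell\times3\ell$ squares placed within distance $r$ of $x_0$. By Markov's inequality, at least half of them satisfy $\sum_yv_y\le u/[2(1+\delta)]$. Let $X$ be the set of their positions, so that $|X|\ge cr^2$. These squares avoid $S$. Convexity gives $\ln(z/z_y)\le\delta v_y/u$, so $\sum_y\ln(z/z_y)\le\frac12$ on each of them.

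Fill such a square one atom at a time, in the spiral order for which $s$ atoms have half-perimeter $\lceil2\sqrt s\,\rceil$ [14]. Then repeat on top, layer after layer. Let $\sigma_j^x$ be the profile at position $x$ after $j$ atoms, and let $k$ be the number of complete layers. Since $H$ is subadditive, every surface $h$ satisfies $\nu(h+\sigma_j^x)\ge w_j\nu(h)$, where

$$\ln w_j=-\Gamma-\tfrac12+k\left(3\ell K-\tfrac12\right).$$

Here we used $9\ell^2\delta-6\ell K\ge3\ell K$. Since $\Gamma\le2\ell K$, we have $w_j\ge e^k$ for $k\ge1$.

For finitely supported $f$, write $f(h)=\sum_j[f(h+\sigma_j^x)-f(h+\sigma_{j+1}^x)]$. Average over $x\in X$ and sum against $\nu_\Omega=\nu1_\Omega$. Equation (13) and the Cauchy–Schwarz inequality give

$$|\langle1_\Omega,f\rangle_\nu|\le[R\,\mathcal E(f)]^{1/2}\sum_jV_j^{1/2},\qquad V_j=\frac1{|X|^2}\sum_{x,x'\in X}\sum_h\frac{\nu_\Omega(h-\sigma_j^x)\,\nu_\Omega(h-\sigma_j^{x'})}{\nu(h)},$$

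where $R=C(1+\delta)\ln L/(Dz)$.

Each inner sum is at most $\nu(\Omega)/w_j$. If the two squares neither overlap nor touch, locality of $H$ gives

$$\nu(h-\sigma_j^x)\,\nu(h-\sigma_j^{x'})=\nu(h)\,\nu(h-\sigma_j^x-\sigma_j^{x'}).$$

The inner sum is then at most $\nu(\Omega)$, because lowering preserves $\Omega$. For each $x$, only $C\ell^2$ positions $x'$ overlap or touch. Hence $V_j/\nu(\Omega)$ is at most $1+C\ell^2e^\Gamma/|X|$ in the first layer, and at most $e^{-k}$ afterwards.

Each layer has $9\ell^2$ steps, so (14) holds with $\mathcal R=C\ell^4R\,(1+\ell^2e^\Gamma/|X|)$. This is the second bound in (6). ∎

*Proof of Theorem 2.* The total time that a transient Markov chain spends in its initial state is exponential. We bound its rate $\omega$ from both sides.

In case I, call every island of one, two or three sites a *gate*. In case II, call the dimer and the $2\times2$ and $2\times3$ rectangles *wells*. A gate is then a well with one extra atom attached to its edge. In both cases $m_s$ counts the gates of size $s$ up to translation.

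Put $w=z$ in case I and $w=z^3e^{2K}$ in case II. Gates have weight $O(w)$, and of order $w$ at distances of order $L$ from $S$. In case II, up to constant factors,

$$z=e^{-3K/2},\qquad w=e^{-5K/2},$$

and wells have weight $e^{K/2}w$ in the same sense. The rate claimed in (9) is of order $L^2wDz/K$. Throughout, $R_y\le CK^2/(Dz_y)$.

For the lower bound, we construct a unit current from the bare surface to infinity. By Cauchy–Schwarz, its dissipation can serve as $\mathcal R$ in (14) with $B=\{0\}$. Choose a site $x$ with probability $I_x$, proportional to a smooth function of $x/L$ that vanishes near $S$. Grow an island there by a random sequence of single-atom transfers, each realized as a unit current in the network of its base. Then average over all random choices.

In case I, deposit one atom. Bring in the next three by radial currents, fed through the deposition links of a disk of radius proportional to $L$. The second and third atoms go to uniformly chosen sites adjacent to the island.

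In case II, first build a randomly oriented dimer. Then pass from each well to the next in three moves:

1. Park an atom at a uniformly chosen site of the annulus with radii $r$ and $2r$, where $r=K^2e^{K/2}\ll L$.
2. Bring another atom from ground to a uniformly chosen site adjacent to the well.
3. Bring in the parked atom by a radial current.

In both cases, all $m_s$ gates of a given size are equally likely. A gate of size 3, 5 or 7 is a rectangle with one protruding atom. The incoming atom is placed beside that atom if it lies on a longest side. Otherwise the incoming atom goes to a longest side and the protruding atom is moved beside it, at resistance $O(1/Dzw)$. The result is a $2\times2$ square, a $2\times3$ rectangle, or a $3\times3$ square less one corner. After the last gate we follow the spiral sequence above on a $9\times9$ square. Its bases have weight at least $ce^{K/2}w$, growing geometrically from layer to layer.

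A radial current from distance $r$ dissipates $[1+o(1)]\ln r/2\pi$ in unit conductances [17]. With a gate of weight $\nu$ as base, its resistance is therefore $[1+o(1)]\Lambda/(\pi Dz_x\nu)$. In case I the deposition links add only $O(1/Dz\nu)$, because $FL^2$ is of order $Dz$. Each gate near $x$ carries current $[1+o(1)]I_x/m_s$. These currents together dissipate

$$[1+o(1)]\sum_xI_x^2\sum_s\frac1{\gamma_s(x)},$$

which is of order $K/(L^2wDz)$.

All other transfers to or from ground use the currents behind (13). Those of move 2 are spread over about $L^2r^2$ bases of weight about $e^{-K}w$, and dissipate $O(K^{-2}/L^2wDz)$. The rearrangements dissipate $O(1/L^2wDz)$. The remaining transfers have bases of weight at least $ce^{K/2}w$, or the bare base, and contribute exponentially less. Optimizing $I_x$ gives the lower bound in (9).

For the upper bound, let $g_\epsilon=(\epsilon-\mathcal L)^{-1}1_{\{0\}}$, so that $\epsilon\|g_\epsilon\|^2+\mathcal E(g_\epsilon)\le1/\omega$. Any $f\in L^2(\nu)$ with $f(0)=1$ satisfies

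$$1=\epsilon\langle f,g_\epsilon\rangle_\nu-\langle f,\mathcal Lg_\epsilon\rangle_\nu.$$

By partial balance, the antisymmetric part of the last term is a sum over bases and links. Up to sign, each term is the net flux on the link, times the difference of $f$ across it, times the average of $g_\epsilon-g_\epsilon(h)$ at its ends. Apply (13) and let $\epsilon\to0$:

$$\omega^{1/2}\le\mathcal E(f)^{1/2}+\Big[\sum_h\nu(h)\beta_h^2\Big]^{1/2},\qquad \beta_h=\sum_{\rm links}|j|\,|\nabla f|\,\max R_y^{1/2}. \tag{16}$$

Here $j=(D/4)\nabla z$ on bonds and $j=F$ on deposition links. The maximum is over the ends of the link outside $S$.

To define $f$, let $d_x$ be the distance from $x$ to $S$, and put

$$r_x=\max\{20,\ K^{-2}\min(d_x,e^{K/2})\}.$$

Let $\psi_x(d)$ equal 1 for $d\le10$, vanish for $d\ge r_x$, and be linear in $\ln d$ in between. Choose smooth positive functions $c_s(x/L)$ that sum to one over the three sizes $s$.

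Give each island $A$ an anchor site $x\in A$ by a fixed rule. Its *score* is the sum of $c_s(x/L)$ over the sizes it has passed. It has passed $s$ if it is larger than $s$, or has size $s$ and is not a gate. If $A$ is a gate of size $s$, add $c_s\psi_x(d)$, where $d$ is the distance from $x$ to the nearest site with $h-1_A>0$. Let $f$ be one minus the highest score, with $f=1$ if there is no island. Then $f$ vanishes when any island exceeds the largest gate size, so $f\in L^2(\nu)$.

Because $u_x\ge d_x^2$, we have $F\le Dz_x/d_x^2$. Harnack's inequality and the gradient estimate [17] then give $|\nabla z|\le Cz_x/d_x$ within distance $d_x/2$ of $x$. One logarithmic profile with $r_x>20$ therefore adds $O(Dz)$ to $\mathcal E_h$ and $O(\sqrt{Dz}/K)$ to $\beta_h$. Fugacities at neighboring sites outside $S$ differ by at most a factor 4, so a bounded jump across one link adds $O(Dz)$ and $O(K\sqrt{Dz})$. A base with $n$ nonzero heights produces $O(n)$ profiles and jumps. Thus

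$$\mathcal E_h(f)+\beta_h^2\le Cn^2K^2Dz. \tag{17}$$

Sums over bases are simple because the terrace is nearly empty. The weight $\nu$ factorizes over the positive and negative parts of $h$. For bases on which $f$ is not identically zero, each component of a positive level set has weight $O(z)$, and $L^2z\to0$. There are at most $CL^23^p$ closed level lines of length $p$, each of weight at most $e^{-Kp/2}$ below level zero. Nonempty vacancy patterns therefore have total weight $O(L^2e^{-2K})$. Inserting a factor $n^2$ in these sums changes only constants. The bases fall into three classes.

*Principal bases* consist of one gate, with $d_x\ge L/K^4$, and nothing else. The potential is a constant minus $c_s\psi_x$, up to errors $O(1/L)$ where the added atom joins the gate. In case I the added atom also has a score. This competes only when $s=1$, and then it changes the gradient by $O(1/d_x)$, which is negligible. Since $\ln r_x^2=[1+o(1)]\Lambda$,

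$$\mathcal E_h(f)=[1+o(1)]\,c_s^2\,\frac{\pi Dz_x}\Lambda,\qquad \beta_h^2=O(Dz/K^2).$$

*Inert bases* include those with no island and those on which $f$ is identically zero. They contribute nothing. In case II, put $r=K^{-2}e^{K/2}$. We also count as inert any base with heights at most one whose islands are monomers and at most one well, provided that no other atom lies within $2r$ of the well and no three monomers lie within $2r$ of each other. Adding an atom then changes $f$ only through a shift of the well's anchor, by $O(1/L)$ at $O(1)$ sites. These bases contribute $O(e^{K/2}wK^2Dz)$ in all, which is negligible because $L^2\gg K^3e^{K/2}$.

*All other bases* have total weight $O(L^2wK^{-4})$. Relative to $L^2w$, the possibilities cost:

- a gate with $d_x<L/K^4$: $O(K^{-4})$;
- a gate together with any other atom or vacancy: $O(L^2z)$;
- in case II, an island that is not a monomer, well or gate, or an atom on top of a monomer: $O(e^{-K/2})$;
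- in case II, two wells: $e^{-K/4+o(K)}$;
- in case II, a well with another atom within $2r$: $O(e^{K/2}zr^2)=O(K^{-4})$;
- in case II, three monomers within $2r$: $O(z^3r^4/w)=O(K^{-8})$.

By (17), these bases contribute $O(L^2wDz/K^2)$. Equation (16) now gives

$$\omega\le[1+o(1)]\sum_x\sum_sc_s(x/L)^2\,\gamma_s(x).$$

Letting $c_s$ approach the optimal choice, proportional to $1/\gamma_s$, proves (9). ∎

The second crossover has a simple meaning. The variable $\lambda_2$ compares the rate $De^{-2K}$ of two-bond scission with the rate $Dz^2e^K$ at which an edge acquires two adjacent atoms. Equation (10) also contains information that equilibrium cluster counts do not supply. Of the 22 seven-atom clusters with eight bonds, only the 20 that have a singly bonded atom act as gates. Moreover, the capture logarithm in case II is cut off by the lifetime of that atom, whereas in case I it is cut off by the island spacing.

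These results suggest why higher plateaus have been hard to see. By (7), the $i=3$ regime spans $5K/4$ in $\ln(D/F)$, the $i=7$ regime spans $3K/4$, and later widths tend to $K/2$. For $E_N=0.3$ eV and $T=750$ K, as used in Ref. [4], $K\simeq4.6$. The $i=7$ regime would then last only about one and a half decades, before allowing for rounding at both ends. For the same parameters, $\lambda_2=1$ corresponds to $\lambda\simeq10$, close to where the collapse in Ref. [4] fails. This comparison is only indicative, since our proofs require large $K$.

Three limitations should be kept in view. The existing islands do not grow or move, so identifying $N_{\rm sat}$ with the island density of a freely growing film is the customary physical step [13] and is not proved here. Theorem 1, unlike Theorem 2, starts from the metastable state and not from a bare terrace. Finally, we have not determined the island size distribution.

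In summary, the pair-bond model with deposition and equilibrium reservoirs has an explicit invariant measure, and this permits a rigorous calculation of nucleation with scission of any number of bonds. At low temperature the saturation density follows (1), up to logarithms, on an infinite sequence of plateaus with $i=\ell^2-\ell+1$. The ratio $\lambda$ indexes the first crossover and $\lambda^2\exp(-E_N/k_BT)$ indexes the second, with the explicit functions (10) and (11). At fixed low temperature and vanishing flux, (1) gives way to (8).

## References

[1] J. W. Evans, P. A. Thiel and M. C. Bartelt, Surf. Sci. Rep. **61**, 1 (2006).

[2] D. Walton, J. Chem. Phys. **37**, 2182 (1962).

[3] J. A. Venables, Philos. Mag. **27**, 697 (1973).

[4] C. Ratsch, P. Šmilauer, A. Zangwill and D. D. Vvedensky, Surf. Sci. **329**, L599 (1995); arXiv:cond-mat/9503117.

[5] M. C. Bartelt, L. S. Perkins and J. W. Evans, Surf. Sci. **344**, L1193 (1995).

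[6] G. S. Bales and A. Zangwill, Phys. Rev. B **55**, R1973 (1997); M. N. Popescu, J. G. Amar and F. Family, Phys. Rev. B **58**, 1613 (1998).

[7] J. W. Evans and M. C. Bartelt, Langmuir **12**, 217 (1996).

[8] T. J. Oliveira and F. D. A. Aarão Reis, Phys. Rev. B **87**, 235430 (2013); arXiv:1303.1044.

[9] F. den Hollander, E. Olivieri and E. Scoppola, J. Math. Phys. **41**, 1424 (2000).

[10] A. Bovier, F. den Hollander and F. R. Nardi, Probab. Theory Relat. Fields **135**, 265 (2006); A. Bovier, F. den Hollander and C. Spitoni, Ann. Probab. **38**, 661 (2010).

[11] S. Baldassarri, A. Gaudillière, F. den Hollander, F. R. Nardi, E. Olivieri and E. Scoppola, arXiv:2406.02099.

[12] W. K. Burton, N. Cabrera and F. C. Frank, Philos. Trans. R. Soc. London A **243**, 299 (1951).

[13] J. Villain, A. Pimpinelli, L. Tang and D. Wolf, J. Phys. I France **2**, 2107 (1992).

[14] F. Harary and H. Harborth, J. Combin. Inform. System Sci. **1**, 1 (1976).

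[15] F. P. Kelly, *Reversibility and Stochastic Networks* (Wiley, 1979); P. Whittle, *Systems in Stochastic Equilibrium* (Wiley, 1986).

[16] A. De Masi, S. Olla and E. Presutti, J. Stat. Phys. **175**, 203 (2019); G. Carinci, C. Giardinà and E. Presutti, arXiv:1906.06120.

[17] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge, 2010); R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge, 2016).

[18] A. Gaudillière and C. Landim, Probab. Theory Relat. Fields **158**, 55 (2014); arXiv:1111.2445.
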